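# The capacity region of the two-user MISO broadcast channel with alternating CSIT, to within a constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Tandon, Jafar, Shamai and Poor found the degrees-of-freedom (DoF) region of the two-user MISO broadcast channel whose transmitter channel knowledge (CSIT) alternates symmetrically among perfect, delayed and none. We determine the capacity region to within a constant number of bits, uniformly over all powers and all distributions of the nine CSIT states, with no symmetry assumption. Without symmetry, the answer can contain a term of order $\log\log P$, which we determine. For example, with perfect or delayed CSIT for one user and none for the other, the sum capacity is $\log P+\log\log P+O(1)$. The extra rate is achieved with constellations built from Kakeya sets. The converse combines an entropic form of the aligned-images argument with an inverse theorem for random projections.

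## 1. Model and results

### 1.1 Model

Receiver $i\in\{1,2\}$ observes
$$Y_{it}=G_{it}X_t+Z_{it},\qquad X_t\in\mathbb C^2,\qquad \frac1n\sum_{t=1}^n\mathbb E\|X_t\|^2\le P .$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. The row vectors $G_{it}$ are i.i.d. with a law $\mu$ that has a bounded density and satisfies $\mathbb E\log(1+\|G\|)<\infty$. Rayleigh fading is an example. The receivers know all channel vectors.

Each slot has a state $I_1I_2\in\{\mathsf P,\mathsf D,\mathsf N\}^2$. The transmitter learns $G_{it}$ before slot $t$ if $I_i=\mathsf P$, after slot $t$ if $I_i=\mathsf D$, and never if $I_i=\mathsf N$. The state sequence is known to everyone and has limiting frequencies $\lambda_{I_1I_2}$. Let $\mathcal C$ be the capacity region for two independent private messages.

Let $p_i,d_i,\nu_i$ be the fractions of time that user $i$ is in state $\mathsf P,\mathsf D,\mathsf N$. Label the users so that $\nu_1\le\nu_2$. Logarithms are in base 2. For a rate pair $R$, put
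$$L=\log(1+P),\qquad R_\Sigma=R_1+R_2,\qquad a_i=(2+p_i)L-R_i-R_\Sigma .$$

### 1.2 Previously known results

Define the polygon
$$\mathcal P=\{R\ge0:\ R_i\le L,\ \ a_i\ge0\ \ (i=1,2),\ \ R_\Sigma\le(2-\nu_2)L\}.$$

* The main theorem of Tandon, Jafar, Shamai and Poor [1] says that the DoF region is $\mathcal P/L$ when $\lambda_{I_1I_2}=\lambda_{I_2I_1}$.
* Chen and Elia [2] achieved $\mathcal P/L$ without symmetry, and proved the DoF converse for all but its last inequality.
* The last inequality follows at the DoF level, after upgrading $\mathsf D$ to $\mathsf P$, from the aligned-images bound of Davoodi and Jafar [3] as extended by Joudeh and Clerckx [4]. That argument leaves an $O(\log\log P)$ term in the upper bound.
* For the fixed state $\mathsf{DD}$ with Rayleigh fading, Vahid, Maddah-Ali and Avestimehr [5] determined $\mathcal C$ to within 1.81 bits per user.

Thus for general $\lambda$ the capacity region was known up to $o(\log P)$, and the asymmetric DoF region is not claimed here as new. I know of no earlier constant-gap result for general alternating CSIT, and no earlier scheme attaining the $\log\log P$ term.

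### 1.3 New results

Put
$$\delta=\nu_2-\nu_1,\qquad \kappa=\lambda_{\mathsf{PN}}+\lambda_{\mathsf{DN}},\qquad \theta=\min\{\lambda_{\mathsf{DN}},\delta\},$$
$$\Gamma(R)=\theta\log\big(1+\min\{\delta L,a_2\}\big)+(\kappa-\theta)\log\big(1+\min\{\delta L,a_1,a_2\}\big),$$
$$\boxed{\ \mathcal R=\{R\ge0:\ R_i\le L,\ \ a_i\ge0\ \ (i=1,2),\ \ R_\Sigma\le(2-\nu_2)L+\Gamma(R)\}.\ }$$
Write $(R-K)^+=((R_1-K)^+,(R_2-K)^+)$.

**Theorem.** There is a constant $K$, depending only on $\mu$, such that for every $P>0$ and every $\lambda$,
$$R\in\mathcal R\ \Longrightarrow\ (R-K)^+\in\mathcal C,\qquad\qquad R\in\mathcal C\ \Longrightarrow\ (R-K)^+\in\mathcal R .$$

The codes satisfy $\|X_t\|^2\le P$, so the theorem also holds under a per-symbol or peak power constraint. We do not optimize $K$.

If $\nu_1=\nu_2$, then $\mathcal R=\mathcal P$. In particular, the region of [1] is accurate to within a constant number of bits.

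**Corollary.** Fix $\lambda$, and let $D=\min\{\frac{4+p_1+p_2}3,\frac{3+p_1}2,\frac{3+p_2}2\}$. As $P\to\infty$, the sum capacity is
$$C_\Sigma=\begin{cases}(2-\nu_2)\log P+\kappa\log\log P+O(1),&\text{if }\nu_1<\nu_2\text{ and }2-\nu_2<D,\\[2pt] \min\{D,2-\nu_2\}\log P+O(1),&\text{otherwise.}\end{cases}$$

*Proof.* The maximum of $R_\Sigma$ subject to $R_i\le L$ and $a_i\ge0$ is $DL$. This gives the second case. Always $\Gamma\le\kappa\log(1+L)$. In the first case, scale a maximizer down until its sum is $(2-\nu_2)L+O(\log L)$. Then $a_1$, $a_2$ and $\delta L$ are all of order $L$, so $\Gamma=\kappa\log L+O(1)$. ∎

Two consequences deserve mention.

1. For each of the fixed states $\mathsf{PN}$ and $\mathsf{DN}$, we have $C_\Sigma=\log P+\log\log P+O(1)$. The DoF collapse to one [3], but the gain over time sharing is unbounded. Hence the $\log\log P$ term in the aligned-images bound cannot be removed.
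2. The "same-marginals property" of [1] fails at second order. The laws $(\lambda_{\mathsf{PN}},\lambda_{\mathsf{NP}})=(\frac23,\frac13)$ and $\lambda_{\mathsf{PP}}=\lambda_{\mathsf{PN}}=\lambda_{\mathsf{NN}}=\frac13$ have the same marginals. Their $\log\log P$ coefficients are $\frac23$ and $\frac13$.

## 2. Preliminaries

Throughout, $K$ denotes a constant that depends only on $\mu$ and may change from line to line. We assume $P\ge1$, since otherwise both regions are bounded by a constant.

We write $[x]$ for coordinatewise rounding to the Gaussian integers $\mathbb Z[\mathrm i]$, and
$$\operatorname{lev}(x)=\lceil\log(1+\|x\|^2)\rceil .$$
For a row $g\neq0$, let $e(g),e^\perp(g)$ be an orthonormal basis with $ge=\|g\|$ and $ge^\perp=0$.

**Fading estimates.** Let $w(g)=(1+\|g\|^2)^{-2}$. For a unit vector $u$ and a function $\varphi\ge0$, integrating out the coordinate orthogonal to $u$ gives
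$$\mathbb E[w(G)\varphi(Gu)]\le K\int_{\mathbb C}\varphi. \tag{1}$$
By Jensen's inequality and (1),
$$\mathbb E\log^+|Gu|^{-1}\le\log\mathbb E\big[w(G)\max(1,|Gu|^{-1})\big]-\mathbb E\log w(G)\le K.$$
Let $\mathbf M$ be a matrix with independent rows $G,G'\sim\mu$. Since $|\det\mathbf M|=\|G\|\,|G'e^\perp(G)|$, we obtain
$$\mathbb E\big|\log|Gu|\big|\le K,\qquad\mathbb E\big|\log\|G\|\big|\le K,\qquad\mathbb E\log(1+\|\mathbf M^{-1}\|)\le K. \tag{2}$$

**Entropy estimates.** Let $V\in\mathbb Z[\mathrm i]^d$ with $d\le2$, and let $c$ be any fixed point. The maximum-entropy bound gives
$$H(V)\le d\log(1+\mathbb E\|V-c\|^2)+K. \tag{3}$$
Let $J\ge0$ be integer valued and let $\gamma\ge1$. Comparison with the distribution proportional to $(1+j/\gamma)^{-2}$ gives
$$H(J)\le\log(2\gamma)+2\,\mathbb E\log(1+J/\gamma). \tag{4}$$

We use one nonelementary result, the logarithmic Hardy–Littlewood–Sobolev inequality [6,7]. It states that if $\xi,\xi'$ are i.i.d. in $\mathbb C$, with bounded density and finite second moment, then
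$$h(\xi)\le\mathbb E\log|\xi-\xi'|^2+\log(\pi e).$$
Let $T,T'\in\mathbb Z[\mathrm i]$ be i.i.d. with finite second moment. Adding independent variables uniform on the unit square yields
$$H(T)\le\mathbb E\log(1+|T-T'|^2)+K. \tag{5}$$

## 3. Achievability

### 3.1 A Kakeya constellation

The following is a complex version of the digit construction of Kakeya sets (see Keich [8] and Bishop [9]). It is adapted so that all slopes are covered.

**Lemma 1.** Let $\ell\ge1$, $m=\ell^2+2\ell$, and $B_m=\{x+\mathrm iy:x,y\in\{0,\dots,2^m-1\}\}$. There is a map $f:B_m\to\mathbb C$ with $|f|\le2^m$ such that, for every $z\in\mathbb C$, the set $\{zu+f(u):u\in B_m\}$ is covered by $K(1+|z|)^44^m/m$ unit discs.

*Proof.* Let $\psi(x)=x/(1-|x|)$ on $(-1,1)$. Applied to both coordinates, $\psi$ maps $(-1,1)^2$ onto $\mathbb C$. Divide the square into $\ell^2$ equal cells, ordered so that consecutive cells are adjacent.

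Let $z_{\ell+1},\dots,z_{\ell+\ell^2}$ be the images of the cell centres. Put $z_k=0$ for $k\le\ell$, and $z_k=z_{\ell+\ell^2}$ for $k>\ell+\ell^2$. For $u=\sum_{k=1}^mu_k2^{m-k}$ with $u_k\in\{0,1,\mathrm i,1+\mathrm i\}$, define
$$f(u)=-\sum_{k=1}^m z_ku_k2^{m-k}.$$
Since $|z_k|\le\sqrt2\,\ell$, we have $|f|\le2\ell\,2^{m-\ell}\le2^m$.

Suppose $1-|x'|\ge1/\ell$ and $|x-x'|\le b/\ell$. Then $1-|x|\le(1+b)(1-|x'|)$, and so
$$|\psi(x)-\psi(x')|\le\frac{|x-x'|}{(1-|x|)(1-|x'|)}\le\frac{b(1+b)}\ell(1+|\psi(x)|)^2 .$$
Fix $z$, and let $k$ be the index of a cell containing its preimage. Taking $b=2j+1$ gives
$$|z-z_{k+j}|\le K(j+1)^2(1+|z|)^2/\ell\qquad(0\le j\le m-k).$$
Thus, once $u_1,\dots,u_{k-1}$ are fixed, the point $zu+f(u)=\sum_r(z-z_r)u_r2^{m-r}$ lies in a disc of radius $K(1+|z|)^22^{m-k}/\ell$. Here $2^{m-k}\ge2^\ell\ge\ell$. There are $4^{k-1}$ such discs, so $K(1+|z|)^44^m/\ell^2$ unit discs suffice. Finally, $\ell^2\ge m/3$. ∎

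The idea is easiest to see in state $\mathsf{PN}$. Send $ue(G_1)+(f(u)+v)e^\perp(G_1)$, with $4^m\approx P$. Receiver 1 sees only $u$ and obtains $2m$ bits. The interference at receiver 2 has entropy about $2m-\log m$, which leaves $\log m$ bits for $v$.

### 3.2 A coding lemma

We use block-Markov coding with backward decoding, in the spirit of [2,10].

In each slot a *mode* is drawn from a finite set, with probabilities depending on the state. The modes are part of the code. A mode specifies:

* independent variables $C,A_1,A_2$, independent of the channels;
* an input $X$ with $\|X\|^2\le P$, which is a function of these variables and the slot's $\mathsf P$-channels;
* a discrete label $Q$, which is a function of these variables and the slot's $\mathsf P$- and $\mathsf D$-channels.

In this section all information quantities are conditioned on the state, mode and channels, and then averaged. They are finite for our modes. Put
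$$r_i=I(A_i;Y_i,Q\mid C),\qquad c_i=I(C;Y_i)-H(Q\mid C,Y_i),$$
$$s_i=r_i+c_i,\qquad\sigma_i=r_1+r_2+c_i .$$

**Lemma 2.** A rate pair with $0<R_i<s_i$ and $R_\Sigma<\sigma_i$ for $i=1,2$ is achievable.

*Proof.* Fix $c>\max_iI(C;Y_i)$ and a small $\epsilon>0$. Put $h_i=c-c_i+\epsilon$ and $r_i'=(r_i-\epsilon)^+$.

*Encoding.* In each block of length $N$, indices $m_0,m_1,m_2$ of rates $c,r_1',r_2'$ select $C^N,A_1^N,A_2^N$ from fresh random codebooks. After the block, the transmitter computes a fresh uniformly random hash of $(m_0,Q^N)$. In the next block, $(m_0,m_i)$ must convey the first $Nh_i$ hash bits, together with $NR_i$ new message bits.

These bits fit. Let $h=\min(h_1,h_2)$. The shared demand is $h$, and the private demands are $R_i+h_i-h$. For small $\epsilon$ the hypotheses give
$$R_i+h_i<c+r_i',\qquad R_\Sigma+h_1+h_2-h<c+r_1'+r_2' .$$
If $h\ge c$, fill $m_0$ with shared bits and copy the remaining shared bits into both private indices. If $h<c$, put the shared bits and the overflow of both private indices into $m_0$. This is possible because the displayed inequalities imply $h+\sum_i(R_i+h_i-h-r_i')^+<c$.

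*Decoding.* The last hash is delivered by time sharing in $O(N)$ extra slots. Receiver $i$ then decodes backwards. In each block it lists all pairs $(m_0,q^N)$ such that

* the information density of $(C^N(m_0),Y_i^N)$ exceeds $N(I(C;Y_i)-\epsilon/3)$, and
* $p(q^N\mid C^N(m_0),Y_i^N)\ge2^{-N(H(Q|C,Y_i)+\epsilon/3)}$.

By the law of large numbers, the true pair is listed with probability tending to one. The expected size of the list is at most $2\cdot2^{N(h_i-\epsilon/3)}$. Hence the hash bits identify the true pair with probability tending to one. Point-to-point decoding from $(Y_i^N,Q^N,C^N)$ then recovers $m_i$.

The indices of a block are independent of that block's codebooks, hash, channels and noise, so this analysis applies to every block. Let $N\to\infty$, and then let the number of blocks grow. ∎

### 3.3 The signals

We take $X=(C,0)^{\mathsf T}+V_1+V_2$ and $Q=(Q_1,Q_2)$. Here $C$ is uniform on the disc of radius $\sqrt P$, and $(V_j,Q_j)$ is a function of $A_j$ and the permitted channels. Our inputs will satisfy $\|X\|^2\le KP$ with an absolute constant. Scaling them down to meet the power constraint amounts to rescaling $\mu$, which only changes the constants.

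For $\{i,j\}=\{1,2\}$, define the useful information, label cost and residual interference of user $j$'s signal:
$$\rho_j=I(A_j;G_jV_j+Z_j,Q_j),\qquad q_j=H(Q_j),\qquad\iota_j=I(A_j;G_iV_j+Z_i\mid Q_j).$$
In every mode,
$$s_j\ge L-q_i-\iota_i-K,\qquad r_j\ge(\rho_j-\iota_i)^+. \tag{6}$$
For the first bound, the chain rule gives
$$s_j=I(A_j,C,Q;Y_j)-H(Q\mid A_j,C)=I(A_1,A_2,C;Y_j)-\iota_i-q_i ,$$
and $I(C;Y_j\mid A_1,A_2)\ge L-K$ by (2). For the second,
$$r_j\ge I(A_j;Y_j,Q\mid C,A_i)-I(A_j;A_i\mid Y_j,Q,C).$$
The first term equals $\rho_j$. The second is at most $I(A_i;A_j,Y_j\mid Q,C)=\iota_i$.

We use five signals. The entries below are lower bounds for $\rho$ and upper bounds for $q$ and $\iota$, each up to an additive $K$.

| Signal | Requirement | $\rho$ | $q$ | $\iota$ |
|---|---|---|---|---|
| silent | none | $0$ | $0$ | $0$ |
| zero-forcing, for user $j$ | $I_i=\mathsf P$ | $L$ | $0$ | $0$ |
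| retrospective, for user $j$ | $I_i=\mathsf D$ | $2L$ | $L$ | $0$ |
| Kakeya, for user 1 | state $\mathsf{PN}$ | $2m$ | $0$ | $2m-\log m$ |
| Kakeya, for user 1 | state $\mathsf{DN}$ | $4m$ | $2m$ | $2m-\log m$ |

To verify the table, note that if a variable $\xi$ is supported on $M$ unit discs, then $I(\xi;\xi+Z)\le\log M+1$.

*Zero-forcing.* Take $V_j=A_je^\perp(G_i)$, with $A_j$ uniform on the disc of radius $\sqrt P$, and no label. The entries follow from (2).

*Retrospective.* This is the idea of Maddah-Ali and Tse [11], with quantized interference as in [12]. Take $V_j=A_j$ uniform on the ball of radius $\sqrt P$ in $\mathbb C^2$, and $Q_j=[G_iV_j]$. Then $q_j\le L+K$ and $\iota_j\le1$. From $(G_jV_j+Z_j,Q_j)$ one can estimate $A_j$ with mean square error at most $K\|\mathbf M^{-1}\|^2$. Hence $\rho_j\ge2L-K$ by (2).

For the Kakeya signals, write $e,e^\perp$ for $e(G_1),e^\perp(G_1)$. Put $g=G_2e^\perp$ and $z=G_2e/g$. By (2), both $\mathbb E\log(1+|g|)$ and $\mathbb E\log(1+|z|)$ are at most $K$.

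*Kakeya in state $\mathsf{PN}$.* Take $A_1$ uniform on $B_m$, let $V_1=A_1e+f(A_1)e^\perp$, and use no label. Since $G_1V_1=\|G_1\|A_1$, (2) and (3) give $\rho_1\ge2m-K$. Since $G_2V_1=g(zA_1+f(A_1))$, Lemma 1 gives $\iota_1\le2m-\log m+K$.

*Kakeya in state $\mathsf{DN}$.* Take $V_1=A_1$ uniform on the ball of radius $2^m$ in $\mathbb C^2$. Extend $f$ periodically to $\mathbb Z[\mathrm i]$. After learning $G_1$, write $A_1=\xi e+\zeta e^\perp$ and set
$$Q_1=[\zeta-f([\xi])].$$
Then $q_1\le2m+K$.

The pair $([\xi],Q_1)$ confines $A_1$ to a set of volume at most one. Also $H([\xi]\mid G_1V_1+Z_1)\le K$ by (2) and (3). Therefore $\rho_1\ge h(A_1)-K\ge4m-K$.

Finally, $G_2V_1/g$ lies within distance $1+|z|$ of $Q_1+z[\xi]+f([\xi])$, and $[\xi]$ lies in one of nine period translates of $B_m$. Given $Q_1$, Lemma 1 therefore covers the support of $G_2V_1$ by $K(1+|g|)^2(1+|z|)^64^m/m$ unit discs. So $\iota_1\le2m-\log m+K$.

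For $0\le y\le L$, the Kakeya signal of *depth* $y$ uses the largest admissible $m$ with $2m\le y$. It is silent if $y<6$. In both states it satisfies
$$\rho_1-q_1-\iota_1\ge\log(1+y)-K,\qquad\iota_1\le y+K,\qquad q_1+\iota_1\le2y+K. \tag{7}$$

### 3.4 Choice of modes

Let $R\in\mathcal R$. It suffices to arrange $s_i\ge R_i-K$ and $\sigma_i\ge R_\Sigma-K$. Lemma 2 then applies after lowering both rates by a constant. If a lowered rate is zero, single-user coding suffices instead.

Whenever user $i$ is in state $\mathsf P$, send the other user a zero-forcing signal. In a fraction $b_i/L\le d_i$ of all slots, chosen among those where user $i$ is in state $\mathsf D$, send the other user a retrospective signal. Signals not specified are silent.

**Case 1: $R_\Sigma\le(2-\nu_2)L$.** Since $\sigma_i=s_i+r_j$, (6) gives
$$s_i\ge L-b_i-K,\qquad\sigma_i\ge(1+p_i)L+b_i-K.$$
Choose $b_i=\min\{d_iL,L-R_i\}$. Then $s_i\ge R_i-K$, and
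$$\sigma_i\ge\min\{(2-\nu_i)L,\ R_\Sigma+a_i\}-K\ge R_\Sigma-K.$$

**Case 2: $R_\Sigma>(2-\nu_2)L$.** Write $\Gamma=\Gamma(R)$, so that $\Gamma\le\log(1+\delta L)$. Put
$$y=\tfrac14\min\{\delta L,a_2\},\qquad y'=\tfrac14\min\{\delta L,a_1,a_2\},\qquad\theta'=\Big(\theta-\frac{y'+\Gamma}L\Big)^+ .$$
Reserve a fraction $\theta'$ of all slots, chosen among the $\mathsf{DN}$ slots. In these, user 1 gets a Kakeya signal of depth $y$ and user 2's signal is silent. In all other $\mathsf{PN}$ and $\mathsf{DN}$ slots, user 1 gets a Kakeya signal of depth $y'$. Choose
$$b_1=\min\{(d_1-\theta')L,\ L-R_1\},\qquad b_2=d_2L .$$
Apply (6) and (7), using $r_2\ge0$ in the reserved slots. Up to additive constants,
$$s_1\ge L-b_1,\qquad\sigma_1\ge(1+p_1)L+b_1-y',$$
$$s_2\ge(1-d_2)L-2y,\qquad\sigma_2\ge(2-\nu_2)L+\theta'\log(1+y)+(\kappa-\theta')\log(1+y').$$
We check the four requirements.

* For $s_1$: we have $L-b_1\ge R_1$.
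* For $s_2$: in this case $2y\le a_2\le(1-d_2)L-R_2$.
* For $\sigma_1$: the bound equals $\min\{(2-\nu_2)L+(\delta-\theta')L-y',\ R_\Sigma+a_1-y'\}$. The second entry is at least $R_\Sigma$. If $\theta'>0$, then $(\delta-\theta')L-y'\ge\Gamma$. If $\theta'=0$, then $\delta L-y'\ge\frac34\delta L\ge\Gamma-1$.
* For $\sigma_2$: the bound falls short of $(2-\nu_2)L+\Gamma$ by at most
$$2+\frac{y'+\log(1+L)}{L}\log\frac{1+L}{1+y'}\le K .$$

This proves the first half of the theorem. ∎

## 4. Three lemmas on random projections

In Lemmas 3 and 4, $X=(X_1,\dots,X_k)$ has entries in $\mathbb Z[\mathrm i]^2$ and finite second moment. The rows $G=(G_1,\dots,G_k)$ are i.i.d. with law $\mu$ and independent of $X$. We put $Y=([G_tX_t])_{t\le k}$.

The first lemma replaces the counting of aligned images in [3] by a mutual information.

**Lemma 3.** Let $X'$ be a conditionally independent copy of $X$ given $(G,Y)$, and let $J_t=\operatorname{lev}(X_t-X_t')$. Then
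$$I(X;X')+\sum_t\mathbb EJ_t\le H(Y\mid G)+Kk .$$

*Proof.* We have $H(X'\mid X,G)=H(X\mid Y,G)=H(X)-H(Y\mid G)$. Therefore
$$I(G;X,X')=H(X'\mid X)-H(X'\mid X,G)=H(Y\mid G)-I(X;X').$$
The $G_t$ are independent, so $I(G;X,X')\ge\sum_tI(G_t;X,X')$.

Given $(X,X')$, the row $G_t$ lies in $F_t=\{g:|g(X_t-X_t')|\le\sqrt2\}$. By (1), $\int_{F_t}w\,d\mu\le K2^{-J_t}$. The variational inequality for relative entropy gives
$$I(G_t;X,X')\ge\mathbb E\log w(G_t)-\mathbb E\log\int_{F_t}w\,d\mu\ge\mathbb EJ_t-K.\qquad∎$$

**Lemma 4.** Fix rows $g_1,\dots,g_k$. Put $T=([g_tX_t])_t$ and $\eta=\sum_t(1+\log(1+\|g_t\|^2))$. There is a variable $X^*$ with the law of $X$, such that $(X,X^*)$ is independent of $G$ and the following hold. With $J_t=\operatorname{lev}(X_t-X_t^*)$ and $M=\sum_t\mathbb E\log(1+J_t)$,

(a) $H(T)-H(Y\mid G)\le H(J)+K\eta$;

(b) $H(Y\mid X^*,J,G)\ge\sum_t\mathbb EJ_t-3M-K\eta$;

(c) $H(T)-H(Y\mid G)\le k\log\gamma+KH(Y\mid G)/\gamma+K\eta$ for every $\gamma\ge1$.

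*Proof.* As in [3], we first make $X$ a function of $T$. Write $X=\phi(T,V)$, where $V$ is independent of $T$ and $(T,V)$ is independent of $G$. Given $V$, the variables $X$ and $T$ determine each other.

Apply Lemma 3 conditionally on $V$, using an independent copy of $G$, and let $X^*$ be the resulting copy of $X$. We have
$$I(X;X^*\mid V)=H(T)-H(T\mid X^*,V)\ge H(T)-H(J)-H(T\mid X^*,J).$$
Hence
$$H(T)-H(Y\mid G,V)+\sum_t\mathbb EJ_t\le H(J)+H(T\mid X^*,J)+Kk. \tag{8}$$
By (3), $H(T\mid X^*,J)\le\sum_t\mathbb EJ_t+K\eta$. Since $H(Y\mid G,V)\le H(Y\mid G)$, part (a) follows.

Also $H(Y\mid G,V)\le H(X\mid V)=H(T)$, and $H(J)\le2M+k$ by (4). So (8) gives
$$H(T\mid X^*,J)\ge\sum_t\mathbb EJ_t-2M-Kk .$$
Now apply (a) to the conditional law of $X$ given $(X^*,J)=(x^*,j)$. Two points in its support differ in slot $t$ by a vector of level at most $j_t+2$. The new level vector therefore has entropy at most $\sum_t\log(j_t+3)$. Averaging gives $H(Y\mid X^*,J,G)\ge H(T\mid X^*,J)-M-K\eta$, which proves (b).

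Since $3\log(1+j)\le j/2+K$, part (b) implies $\sum_t\mathbb EJ_t\le2H(Y\mid G)+K\eta$. Together with (a) and (4), this gives (c). ∎

The last lemma is an inverse theorem. If two independent random projections of $X$ are nearly independent of each other, then $X$ nearly fills a ball.

**Lemma 5.** Let $X\in\mathbb Z[\mathrm i]^2$ have finite second moment. Let $G=(G_1,G_2)$ be i.i.d. with law $\mu$ and independent of $X$. Put
$$Y_i=[G_iX],\qquad x=H(Y_1\mid G),\qquad v=H(Y_2\mid Y_1,G).$$
There is a variable $O$ with the law of $X$, such that $(X,O)$ is independent of $G$ and $\Lambda=\operatorname{lev}(X-O)$ satisfies
$$v-K\le\mathbb E\Lambda\le x+K,\qquad I(X;O,\Lambda)\le3(x-v)+K .$$

*Proof.* Take a fresh row $G_0\sim\mu$ and put $Y_0=[G_0X]$. Let $O$ be a conditionally independent copy of $X$ given $(G_0,Y_0)$. Lemma 3 gives
$$I(X;O)+\mathbb E\Lambda\le x+K .$$
Let $T,T'$ be the rounded coordinates of $X,O$ along $e^\perp(G_0)$. Given $(G_0,Y_0,T)$, the point $X$ lies in a ball of radius $1+1/\|G_0\|$. By (2), (3), and (5) applied conditionally on $(G_0,Y_0)$,
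$$v\le H(X)-x=H(X\mid G_0,Y_0)\le H(T\mid G_0,Y_0)+K\le\mathbb E\Lambda+K .$$
This proves the bounds on $\mathbb E\Lambda$, and shows that $I(X;O)\le x-v+K$.

Let $u$ be a unit vector parallel to $X-O$. Then
$$|\Lambda-\operatorname{lev}(Y_i-G_iO)|\le K+2\big|\log|G_iu|\big| .$$
By (2) and (4), it follows that $H(\Lambda\mid Y_i,O,G)\le K$ for $i=1,2$. Consequently,
$$\begin{aligned}H(\Lambda\mid O)&\le I(Y_1;Y_2\mid O,G)+\sum_{i=1}^2H(\Lambda\mid Y_i,O,G)\\&\le2x-\big(x+v-I(X;O)\big)+K\le2(x-v)+K .\end{aligned}$$
Finally, $I(X;O,\Lambda)\le I(X;O)+H(\Lambda\mid O)$. ∎

These constructions are explicit in the law of a countably valued variable. They can therefore be carried out conditionally on side information and then averaged.

## 5. The converse

Fix a sequence of codes of rates $R$ with vanishing error probability. In this section **all entropies and mutual informations are conditioned on all channel vectors**. The symbol $O(n)$ denotes a quantity bounded by $Kn+o(n)$, where $n\to\infty$ with $P$ and $\lambda$ fixed. We always take $j=3-i$.

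### 5.1 Reduction to a deterministic channel

Let $\bar Y_{it}=[G_{it}[X_t]]$. The difference $Y_{it}-\bar Y_{it}$ is the noise plus a term of modulus at most $1+\|G_{it}\|$ that is independent of the noise. Hence $I(W_i;Y_i\mid\bar Y_i)\le Kn$. Fano's inequality gives
$$nR_i\le I(W_i;\bar Y_i)+O(n).$$
From now on, $X_t$ means $[X_t]$ and $Y_{it}$ means $\bar Y_{it}$.

Replacing $G_{2t}$ by $G_{1t}$ in the $\mathsf{NN}$ slots changes neither mutual information. We do so, and then $Y_{1t}=Y_{2t}$ in those slots.

By (3) and the power constraint, every set of slots $\mathcal T$ satisfies
$$\sum_{t\in\mathcal T}H(Y_{it})\le|\mathcal T|L+O(n).$$
Also, $(\operatorname{lev}(\xi)-L)^+\le1+2\|\xi\|^2/(1+P)$. Therefore
$$\sum_t\mathbb E\|\xi_t\|^2\le Kn(1+P)\quad\Longrightarrow\quad\sum_t\mathbb E(\operatorname{lev}(\xi_t)-L)^+=O(n). \tag{9}$$

### 5.2 Basic inequalities

Let $\mathcal A_i$ be the set of slots in which user $i$ is in state $\mathsf N$ and user $j$ is not. Thus $|\mathcal A_2|=\kappa n+o(n)$. Let $\mathcal D_i$ be the set of slots in which user $i$ is in state $\mathsf D$. Define
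$$E_i=H(Y_{i,\mathcal A_i}\mid W_i,Y_{i,\mathcal A_i^c}),\qquad\Delta_i=H(Y_{j,\mathcal A_i}\mid W_i,Y_{i,\mathcal A_i^c})-E_i .$$
Then
$$H(Y_{i,\mathcal A_i^c},Y_{j,\mathcal A_i}\mid W_i)=H(Y_i\mid W_i)+\Delta_i. \tag{10}$$

The rows $G_{i,\mathcal A_i}$ are independent of the messages, the input and all other channels. So Lemma 4(c) applies conditionally and gives
$$\Delta_i\le|\mathcal A_i|\log\gamma+KE_i/\gamma+O(n)\quad(\gamma\ge1),\qquad\text{and hence}\qquad\Delta_i\le E_i/2+O(n). \tag{11}$$

For $t\notin\mathcal A_i$, put
$$U_{it}=\big(W_i,(Y_{is})_{s<t,\,s\notin\mathcal A_i}\big),\qquad x_{it}=H(Y_{it}\mid U_{it}),\qquad v_{it}=H(Y_{jt}\mid Y_{it},U_{it}).$$
In $\mathsf{NN}$ slots, $v_{it}=0$.

For $t\in\mathcal D_i$ we have $v_{it}\le x_{it}+K$. To see this, condition on $U_{it}$, the earlier channels and $G_{jt}$. Then $G_{it}$ is independent of $X_t$, and later channels are irrelevant. By (2) and (3), two independent rounded projections determine $X_t$ up to $K$ bits. Thus $x_{it}+v_{it}\le H(X_t\mid U_{it})\le2x_{it}+K$.

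Fano's inequality, the chain rule and (10) give
$$\sum_{t\notin\mathcal A_i}x_{it}+E_i=H(Y_i\mid W_i)\le n(L-R_i)+O(n), \tag{12}$$
$$nR_j\le H(Y_j\mid W_i)+O(n)\le H(Y_i\mid W_i)+\Delta_i+\sum_{t\notin\mathcal A_i}v_{it}+O(n). \tag{13}$$
The slots in which user $i$ is in state $\mathsf P$ contribute at most $np_iL+O(n)$ to the last sum. Add twice (12) to (13), and use (11). The result is
$$\frac{E_i}2+\sum_{t\in\mathcal D_i}(x_{it}-v_{it})\le na_i+O(n). \tag{14}$$
In particular, (12) and (14) imply
$$R_i\le L+K,\qquad a_i\ge-K. \tag{15}$$

Next, let $\mathcal N_i$ be the set of all slots in which user $i$ is in state $\mathsf N$. It is disjoint from $\mathcal A_j$. Therefore
$$\begin{aligned}I(W_j;Y_j)&=I(W_j;Y_{j,\mathcal N_i})+I(W_j;Y_{j,\mathcal N_i^c}\mid Y_{j,\mathcal N_i})\\&\le H(Y_{j,\mathcal N_i}\mid W_i)+n(1-\nu_i)L-E_j+O(n).\end{aligned}$$
The outputs agree in $\mathsf{NN}$ slots, so $H(Y_{j,\mathcal N_i}\mid W_i)$ is at most the entropy in (10). With (12), this gives
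$$nR_\Sigma+E_j\le n(2-\nu_i)L+\Delta_i+O(n). \tag{16}$$

Put
$$\alpha=1+\min\{\delta L,a_2^+\},\qquad\beta=1+a_1^+ .$$
It remains to prove
$$R_\Sigma\le(2-\nu_2)L+\theta\log\alpha+(\kappa-\theta)\log\min\{\alpha,\beta\}+K. \tag{17}$$
Indeed, lowering both rates by $K'$ raises each $a_i$ by $3K'$. So (15) and (17) put $(R-K')^+$ in $\mathcal R$ for a large enough constant $K'$. If a coordinate of $(R-K')^+$ is zero, the bound $R_i\le L+K$ already suffices.

We may assume $R_\Sigma\ge(2-\nu_2)L$. Then (16) and (11) give
$$E_1\le E_2/2+O(n),\qquad E_2\le n\delta L+E_1/2+O(n).$$
Hence $E_2\le\frac43n\delta L+O(n)$. Combining this with (14), we obtain
$$E_2\le2n\alpha+O(n). \tag{18}$$
Taking $\gamma=\alpha$ in (11) yields $\Delta_2\le n\kappa\log\alpha+O(n)$. By (16), this proves (17) whenever $\alpha\le8\beta$.

### 5.3 The remaining case: $\alpha>8\beta$

Since $\alpha\le2L$, we now have $\beta<L/4$. Put $\tau=\sqrt{\beta L}$, so that $\sqrt L\le\tau<L/2$.

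Here the bound on $2R_1+R_2$ is nearly tight. We will show that user 2's signal then fills a large ball in all but about $\theta n$ slots of $\mathcal A_2$. In those slots a deep Kakeya signal would destroy too much of user 2's rate.

Abbreviate $\mathcal A_2,U_{1t},x_{1t},v_{1t}$ to $\mathcal A,U_t,x_t,v_t$. We use $\mathsf{PN}$ and $\mathsf{DN}$ also for the corresponding sets of slots. From (14) and (11),
$$\Delta_1\le n\beta+O(n),\qquad\sum_{t\in\mathsf{DN}}(x_t-v_t)\le n\beta+O(n). \tag{19}$$
From (12), (13) and $R_\Sigma\ge(2-\nu_2)L$,
$$\sum_{t\in\mathsf{DN}}(L-v_t)\le n\delta L+\Delta_1+O(n)\le n(\delta L+\beta)+O(n). \tag{20}$$

**Step 1: locating the balls.** For $t\in\mathsf{DN}$, apply Lemma 5 to $X_t$, conditionally on $U_t$ and on the earlier channels other than $G_{2,\mathcal A}$. The omitted earlier channels and all later channels are independent of everything involved, so they do not affect the entropies. We obtain $(O_t,\Lambda_t)$. For $t\in\mathsf{PN}$, put $O_t=0$ and $\Lambda_t=\max\{\lceil L\rceil,\operatorname{lev}(X_t)\}$.

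In both cases $\|X_t-O_t\|^2\le2^{\Lambda_t}$. Let
$$\omega_t=\mathbb E\Lambda_t+I(X_t;O_t,\Lambda_t\mid U_t).$$
For $t\in\mathsf{DN}$, Lemma 5 gives $\mathbb E\Lambda_t\ge v_t-K$ and $\omega_t\le x_t+3(x_t-v_t)+K$. For the $\mathsf{PN}$ slots we use (9) and (4). With (19), this gives
$$\sum_{t\in\mathcal A}\omega_t\le|\mathsf{PN}|L+\sum_{t\in\mathsf{DN}}x_t+3n\beta+O(n). \tag{21}$$

Define the random sets
$$\mathcal S=\{t\in\mathcal A:\Lambda_t\ge\tau\},\qquad\mathcal S'=\mathcal A\setminus\mathcal S\subseteq\mathsf{DN}.$$
We have $H(\mathcal S)\le n$. The rows $G_{2,\mathcal A}$ are independent of the messages, the input, the other channels and $\mathcal S$, taken jointly.

For $t\in\mathsf{DN}$,
$$(L-\tau)\mathbf 1\{t\in\mathcal S'\}\le L-\Lambda_t+(\Lambda_t-L)^+ .$$
By (20) and (9), $(L-\tau)\mathbb E|\mathcal S'|\le n(\delta L+\beta)+O(n)$. Since also $\mathcal S'\subseteq\mathsf{DN}$,
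$$\mathbb E|\mathcal S'|\le n\big(\theta+K\sqrt{\beta/L}\big)+o(n). \tag{22}$$

**Step 2: splitting $\Delta_2$.** Let $V=(W_2,\mathcal S,Y_{2,\mathcal A^c})$. Conditioning on $\mathcal S$ costs at most $n$ bits. Adding and subtracting $H(Y_{1,\mathcal S},Y_{2,\mathcal S'}\mid V)$ gives
$$\begin{aligned}\Delta_2\le n&+\big[H(Y_{1,\mathcal S'}\mid V,Y_{1,\mathcal S})-H(Y_{2,\mathcal S'}\mid V,Y_{1,\mathcal S})\big]\\&+\big[H(Y_{1,\mathcal S}\mid V,Y_{2,\mathcal S'})-H(Y_{2,\mathcal S}\mid V,Y_{2,\mathcal S'})\big].\end{aligned}$$
In the first bracket, the subtracted entropy is at most $E_2$. By Lemma 4(c) with $\gamma=\alpha$, and by (18), that bracket is at most $\mathbb E|\mathcal S'|\log\alpha+O(n)$.

For the second bracket, apply Lemma 4 to $X_{\mathcal S}$, conditionally on $V$, $Y_{2,\mathcal S'}$ and all channels except $G_{2,\mathcal S}$. This produces $X^*_{\mathcal S}$ and levels $J_t$. Put $J_t=0$ for $t\notin\mathcal S$, and let
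$$M=\sum_t\mathbb E\log(1+J_t),\qquad\Phi=\sum_t\mathbb E\min\{J_t,\tau\}.$$
By (9), $\sum_t\mathbb E(J_t-L)^+=O(n)$. For $1\le\gamma\le\beta$ we have $L/\gamma\le(\tau/\gamma)^2$, and so
$$1+J_t/\gamma\le\big(1+\min\{J_t,\tau\}/\gamma\big)^2\big(1+(J_t-L)^+\big). \tag{23}$$
Apply Lemma 4(a), then (4) and (23) with $\gamma=\beta$. Altogether,
$$\Delta_2\le\mathbb E|\mathcal S'|\log\alpha+\mathbb E|\mathcal S|\log\beta+K\Phi/\beta+O(n). \tag{24}$$
Using (23) with $\gamma=1$, and $14\log(1+s)\le s/2+K$, we also get
$$7M\le\Phi/2+O(n). \tag{25}$$
The next two steps bound $\Phi$.

**Step 3: receiver 2 can discard its lowest $J_t$ bits.** Put $\tilde Y_t=[2^{-J_t/2}Y_{2t}]$ and $\Xi=(\mathcal S,J)$. Outside $\mathcal S$ we have $\tilde Y_t=Y_{2t}$. By (3),
$$H(Y_2\mid\tilde Y,\Xi)\le\sum_t\mathbb EJ_t+O(n).$$
For $t\in\mathcal S$, given $X_t^*$ and $J_t$, the variable $\tilde Y_t$ lies in a disc of radius $\|G_{2t}\|+2$. So $H(\tilde Y_{\mathcal S}\mid X^*_{\mathcal S},\Xi)=O(n)$. Lemma 4(b) now gives
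$$\begin{aligned}H(Y_2\mid\tilde Y,\Xi,W_2)&\ge H(Y_{2,\mathcal S}\mid V,Y_{2,\mathcal S'},X^*_{\mathcal S},J)-O(n)\\&\ge\sum_t\mathbb EJ_t-3M-O(n).\end{aligned}$$
Therefore $I(W_2;Y_2\mid\tilde Y,\Xi)\le3M+O(n)$.

By independence of the messages, $I(W_2;\tilde Y,\Xi)\le H(\Xi)+H(\tilde Y\mid\Xi,W_1)$. By (4), $H(\Xi)\le2M+O(n)$. Hence
$$nR_2\le H(\tilde Y\mid\Xi,W_1)+5M+O(n). \tag{26}$$

**Step 4: discarding these bits is costly.** For $t\in\mathcal A$, (3) gives
$$H(\tilde Y_t\mid O_t,\Lambda_t,J_t)\le\mathbb E(\Lambda_t-J_t)^++K.$$
Moreover,
$$I(\tilde Y_t;O_t,\Lambda_t\mid J_t,U_t)\le I(X_t,J_t;O_t,\Lambda_t\mid U_t)\le I(X_t;O_t,\Lambda_t\mid U_t)+H(J_t).$$
Since $\Lambda_t\ge\tau$ whenever $J_t>0$, we have $(\Lambda_t-J_t)^+\le\Lambda_t-\min\{J_t,\tau\}$. Thus
$$H(\tilde Y_t\mid J_t,U_t)\le\omega_t+H(J_t)-\mathbb E\min\{J_t,\tau\}+K .$$
Repeat the chain-rule argument of (13) with $\tilde Y$ in place of $Y_2$, using this bound on $\mathcal A$:
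$$H(\tilde Y\mid\Xi,W_1)\le H(Y_1\mid W_1)+\Delta_1+\sum_{t\notin\mathcal A_1\cup\mathcal A}v_t+\sum_{t\in\mathcal A}\omega_t-\Phi+2M+O(n).$$
By (21) and the bounds on $v_t$ in Section 5.2, the two sums total at most
$$np_1L+\sum_{t\in\mathcal D_1}x_t+3n\beta+O(n)\le np_1L+H(Y_1\mid W_1)+3n\beta+O(n).$$
Substitute into (26), and use (12) and (19):
$$nR_2\le2n(L-R_1)+np_1L+4n\beta-\Phi+7M+O(n).$$
Equivalently, $\Phi\le na_1+4n\beta+7M+O(n)$. By (25),
$$\Phi\le10n\beta+O(n).$$

**Conclusion.** Insert this bound and (22) into (24):
$$\frac{\Delta_2}n\le\kappa\log\beta+\big(\theta+K\sqrt{\beta/L}\big)\log\frac\alpha\beta+K+o(1).$$
Since $\alpha\le2L$, the product $\sqrt{\beta/L}\,\log(\alpha/\beta)$ is bounded. Therefore
$$\Delta_2\le n\big(\theta\log\alpha+(\kappa-\theta)\log\beta\big)+O(n).$$
Together with (16), this proves (17) and completes the proof of the theorem. ∎
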